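# A SHORT PROOF OF THE CROSSING NUMBER BOUND FOR SATELLITE KNOTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The crossing number $c(K)$ of a knot $K$ is the least number of crossings in a diagram of $K$. It is hard to bound from below, even when $K$ is built from a knot whose crossing number is known. Recall that $K$ is a *satellite* of a non-trivial knot $L$, its *companion*, if $K$ lies in a solid torus $V$ with core $L$, and is neither contained in a 3-ball in $V$ nor a core of $V$. Problem 1.67 in Kirby's list [8] asks whether $c(K)\ge c(L)$. This is open, but Lackenby [11] proved that $c(K)\ge c(L)/10^{13}$. We give a short, self-contained proof of his theorem, with a slightly better constant.

**Theorem 1.1.** *If $L$ is a companion of the satellite knot $K$, then $c(K)\ge c(L)/10^{12}$.*

To our knowledge, [11] contains the only earlier proof of a linear bound for all satellites. Freedman and He [3] gave a bound in terms of genus and winding number, and Ito [5] improved Lackenby's constant for companions of small braid index. Ketchell [7] has recently shown that $c(K)\ge\frac25(w^2c(L))^{1/11}$, where $w$ is the wrapping number. For connected sums, Lackenby [9] proved that crossing number is additive up to a factor of 152. Qiu and Wang [13] reduced this to 16, and remarked that their methods would also lower the factor $10^{13}$. Exact additivity is claimed in a preprint of Kawauchi [6].

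The proof in [11] has four substantial ingredients: the theorem on connected sums from [9], the theory of generalised parallelity bundles from the same paper, the core curve theorem of [10], and a separate argument for 2-cables. We use none of these results, but we do borrow two of Lackenby's ideas. The first, from [9] and [11], is to normalise a surface and look for a curve that avoids the regions between parallel normal discs. The second, from [10], is to find a core curve by applying the Brouwer fixed point theorem to a normal meridian disc. Section 5 is a streamlined form of that argument. Everything that we quote is classical.

In outline, the proof runs as follows. A minimal diagram of $K$ gives a triangulation, in which we normalise the torus $T=\partial V$. We then seek a copy of $L$ with boundedly many straight segments in each tetrahedron. The obstacle is that $T$ may contain long stacks of parallel normal discs. The regions between these form two $I$-bundles, one inside $V$ and one outside. The proof of the main theorem in [11] analyses the inner bundle, which may contain annuli and Möbius bands of many slopes.

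Our main observation is that only the outer bundle needs to be analysed. An essential annulus there has integral or meridional slope, and in either case the bound follows directly. If there is no such annulus, then some meridian of $V$ misses the outer bundle. It therefore misses every disc in the middle of a stack, and this is all the control inside $V$ that the fixed point argument needs.

We have made no attempt to optimise the constant, and we do not recover the smaller constants that [11] obtains under extra hypotheses.

Section 2 builds the triangulation, and Section 3 sets up the normal surface theory. Section 4 proves Theorem 1.1, apart from the fixed point argument, which occupies Section 5.

## 2. A triangulation from a diagram

We work in the PL category, and view $S^3$ as $\mathbb R^3\cup\{\infty\}$. The construction below is similar to one of Hass, Lagarias and Pippenger [4], except that we keep the valences bounded.

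**Definition 2.1.** Suppose that a region of $\mathbb R^3$ is triangulated by Euclidean tetrahedra. A link in this region is *short* if it is a union of straight segments, each assigned to a tetrahedron containing it, with at most 5000 segments assigned to any one tetrahedron.

**Lemma 2.2.** *For any non-trivial knot $K$, there is a convex polyhedron $\Omega$ with a triangulation $\mathcal T$ by Euclidean tetrahedra, such that*

(i) *$K$ is isotopic to a union of edges in the interior of $\Omega$;*

(ii) *every short link has a diagram with at most $10^{12}c(K)$ crossings.*

*Proof.* Take a diagram of $K$ in the 2-sphere with $n=c(K)$ crossings. By minimality, each region is an embedded polygon with at least two sides. Add a vertex at the midpoint of each edge. In a region that now has $k$ vertices, place a concentric $k$-gon. Fill the collar between the two polygons with $2k$ triangles, joining each vertex of either polygon to two vertices of the other. Triangulate the inner polygon by a zigzag, which adds at most two edges at each vertex.

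The result is a simplicial triangulation of the sphere with $n+2n+8n$ vertices, and so with fewer than $22n$ triangles. The crossings have valence 12, the other vertices have valence at most 6, and no two crossings are adjacent. So each triangle meets at most 24 triangles, itself included.

Remove a triangle from one of the inner polygons. By Fáry's theorem [2], a simple graph in the plane can be isotoped so that its edges are straight. We may therefore take what remains to be a linearly triangulated Euclidean triangle $\Theta$, with the diagram in its interior. Set $\Omega=\Theta\times[0,3]$, and call the part lying over a small triangle a *column*. Cut each column at heights 1 and 2. Divide each of its three blocks into three tetrahedra, using an ordering of the vertices to make the divisions agree.

Place each half-edge of the diagram at height 2 or 1, according to whether it passes over or under at its crossing. Joining these by vertical edges where necessary, we obtain (i).

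Project a short link in a generic direction, so close to vertical that disjoint columns have disjoint images. Each column carries at most $45000$ segments, and any two segments cross at most once. So the number of crossings is at most
$$\tfrac12\,(22n\times45000)(24\times45000)<10^{12}n.\qquad\square$$

## 3. Normal surfaces and parallelity bundles

Fix $K$, $L$ and $V$ as in the introduction, with $K$ positioned as in Lemma 2.2. Let $T=\partial V$, and let $E$ be the closure of $S^3-V$. Since $L$ is non-trivial and $K$ lies in no ball in $V$, the torus $T$ is incompressible in $S^3-K$.

The *winding number* of a closed curve on $T$ is its class in $H_1(V)\cong\mathbb Z$, up to sign. A *longitude* is any simple closed curve on $T$ with winding number 1. It is isotopic to $L$. The *weight* of a surface transverse to $\mathcal T$ is its number of intersections with the edges of $\mathcal T$.

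**Definition 3.1.** A disc properly embedded in a polyhedron is *normal* if its boundary misses the vertices, crosses at least one edge, and crosses no edge twice. A surface is *normal* in a union of polyhedra if it meets each of them in normal discs.

Disjoint normal discs in a polyhedron are *parallel* if they partition its vertices in the same way. The normal discs of a surface thus fall into stacks of parallel discs. The first and last discs of a stack are *extreme*. The region between two consecutive discs of a stack is a product $\text{polygon}\times I$, which we call a *prism*. The two discs are its *horizontal* faces, and the edges joining them are *vertical*.

The ball outside $\Omega$ misses $K$, so we can isotope $T$ in $S^3-K$ into the interior of $\Omega$. Among all such positions, choose one of least weight. The next lemma is standard (see [12]), but we recall the proof because we need it twice.

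**Lemma 3.2.** *We may take $T$ to be normal.*

*Proof.* Among tori of least weight, minimise the number of components of intersection with the faces. If $T$ meets a face in a closed curve, or a tetrahedron in something other than discs, compress it there and discard the resulting sphere. The remaining torus is isotopic to $T$, because $S^3-K$ is irreducible, and this contradicts minimality.

If some disc crosses an edge twice, then an innermost such disc does so at two adjacent points of the edge, with opposite signs. An isotopy across the edge removes these points and reduces the weight. $\square$

In each tetrahedron, $T$ consists of at most four stacks of triangles and one of squares. So there are at most 10 extreme discs. The sides of the normal discs are called *normal arcs*.

The torus cuts the tetrahedra into polyhedra, which we call *pieces*. Every vertex of a piece is trivalent. Each piece is a prism, a tetrahedron, or one of at most two central pieces in its tetrahedron. The central pieces have at most 12 vertices, and the others have at most 8.

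Make the normal arcs straight and the triangles flat. Make each square a union of two flat triangles, by taking the frontier of the convex hull of its corners and the two vertices of the tetrahedron on a fixed side. Each face of a piece is now a convex polygon, possibly bent along a diagonal. So disjoint arcs in a face, each joining distinct sides, can be *straightened*: they can be isotoped, fixing their endpoints, until each consists of at most two segments. The same holds for a single arc with any endpoints.

Let $B$ be a thin regular neighbourhood in $E$ of the prisms that lie in $E$. The product structures on the prisms fit together, so $B$ is an $I$-bundle, which meets each simplex in a union of fibres. This is the *parallelity bundle* of $E$. Its vertical boundary consists of annuli that are properly embedded in $E$ and have weight zero.

Let $P=B\cap T$ be its horizontal boundary, and let $U$ be the closure of $T-P$. A normal disc that is not extreme has a prism on each side, and one of these lies in $E$. Hence $U$ meets only extreme discs. It meets each of them in a single disc, if at all.

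**Lemma 3.3.** *Any two points in a component of $U$ are joined by an arc in $U$ that passes through each normal disc at most once. If $U$ contains a closed curve with non-zero winding number, then its interior contains a simple such curve that passes through each normal disc at most once. Once straightened, such an arc or curve has at most 20 segments in each tetrahedron.*

*Proof.* Choose the arc or curve to cross the normal arcs as few times as possible. An arc that returns to a normal disc can be shortened. A closed curve that does so can be split there into two shorter curves, one of which has non-zero winding number. The count holds because there are at most 10 extreme discs in each tetrahedron. $\square$

We also need a classical fact about annuli in knot exteriors (compare [1]).

**Lemma 3.4.** *Let $Q$ be an annulus properly embedded in $E$, with a boundary curve of winding number at least 2. Then $Q$ is parallel into $T$.*

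*Proof.* Since $T$ is incompressible, both curves of $\partial Q$ are essential. They cut $T$ into annuli $A_1$ and $A_2$, and $Q$ cuts $E$ into submanifolds $E_1$ and $E_2$ with $\partial E_i=Q\cup A_i$. Each torus $\partial E_i$ bounds a solid torus in $S^3$.

Suppose that some $V\cup E_i$ is a solid torus. Then $A_i$ is incompressible in it, and hence boundary parallel. The region of parallelism is not $V$, because of the winding number. So it is $E_i$, as required.

Otherwise, $E_1$ and $E_2$ are both solid tori. If $Q$ is not parallel into $T$, it winds at least twice around each of them. Then $S^3=V\cup E_1\cup E_2$ is Seifert fibred with three exceptional fibres, which is impossible. $\square$

## 4. Proof of the main theorem

We will find a short link $L'$ such that $L$ is a connected sum of the components of $L'$. This suffices, by Lemma 2.2. Indeed, $c(L)$ is at most the sum of the crossing numbers of these components, and this is at most the number of crossings in any diagram of $L'$. In every case but Case 2A, $L'$ is simply a copy of $L$.

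*Case 1.* Some curve of $\partial P$ has non-zero winding number.

Let $Q$ be the vertical annulus of $B$ containing this curve. Suppose that the winding number is at least 2. By Lemma 3.4, $Q$ is parallel in $E$ to an annulus $A\subset T$.

We may assume that $A$ has positive weight. This is automatic if the region of parallelism contains the component of $B$ adjacent to $Q$. If it does not, we enlarge the region by sliding $Q$ into $B$, across a vertical edge of a prism. Now replace $A$ by $Q$. This is an isotopy of $T$ in $S^3-K$ that reduces its weight, which is a contradiction.

So the curve is a longitude. Lemma 3.3 provides a short essential simple closed curve on $T$ that is disjoint from it. This is also a longitude, and we take it to be $L'$.

*Case 2.* Every curve of $\partial P$ is a meridian or is inessential.

These curves then bound disjoint discs in $V$. Extend the zero section of $B$ along half of each vertical annulus, and cap it off with these discs. The result is a closed surface embedded in $S^3$, and so is orientable. Hence $B$ is a product bundle.

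In particular, the components of $P$ come in homeomorphic pairs. A torus does not contain two disjoint non-planar subsurfaces, so every component of $P$ is planar.

*Case 2A.* Some curve of $\partial P$ is a meridian.

The meridians in $\partial P$ cut $T$ into annuli. Outside the discs bounded by inessential curves of $\partial P$, these annuli lie alternately in $P$ and in $U$. Each annulus of the first kind contains just one component of $P$ with essential boundary curves, and it has two of them. Since $T$ is incompressible, the two ends of a vertical annulus are both essential or both inessential. So these components of $P$ are paired off as the ends of components $F\times I$ of $B$.

In each such $F$, choose an arc $a$ that joins the two essential boundary curves and has its endpoints on normal arcs. The arcs $a\times\partial I$ span the annuli of the first kind. Join their endpoints across the remaining annuli by arcs in $U$, as in Lemma 3.3. Together, all these arcs form a longitude $\lambda$. Let $L'$ be the link obtained from $\lambda$ by replacing each $a\times\partial I$ with $\partial a\times I$.

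Cap off the essential vertical annuli of $B$ with meridian discs of $V$. This gives disjoint spheres, each meeting $\lambda$ in two points. On each sphere, these points are joined by one of the fibres $\partial a\times I$. So the spheres express $\lambda$ as the connected sum of the components of $L'$ and the unknots $\partial(a\times I)$.

The arcs that we chose in $U$ lie in distinct components of $U$. Between them, they therefore pass through each normal disc at most once. The fibres $\partial a\times I$ lie in 2-simplices, and each is attached to the end of an arc in a normal disc. After straightening, we may assign $L'$ to the tetrahedra with at most $20+20$ segments in each. So $L'$ is short.

*Case 2B.* Every curve of $\partial P$ is inessential.

Remove from $T$ the discs bounded by these curves. What remains has genus one and lies in $P$ or in $U$. It lies in $U$, because $P$ is planar. So $U$ contains a meridian and a longitude, and Theorem 5.1 below supplies $L'$. This proves Theorem 1.1. $\square$

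## 5. A short core curve

**Theorem 5.1.** *If $U$ contains a meridian and a longitude, then some short curve is isotopic to $L$.*

*Proof.* Choose a meridian $\gamma$ in the interior of $U$ that crosses the normal arcs transversely, as few times as possible.

*Claim 1.* All crossings of $\gamma$ with a given normal arc have the same sign.

Otherwise, two adjacent crossings have opposite signs. The sub-arc between them lies in $U$, and leaves and returns to $\gamma$ on the same side. Surgery along it gives an inessential curve and a meridian with fewer crossings. This proves the claim.

Let $D$ be a disc of least weight in $V\cap\operatorname{int}\Omega$ bounded by $\gamma$. The moves in the proof of Lemma 3.2 make $D$ normal with respect to the pieces. Indeed, compressing $D$ and discarding a sphere leaves a disc with the same boundary, and by Claim 1 the last move is never required at a normal arc. Straighten the arcs in which $D$ meets the faces of the pieces. We call the prisms between parallel discs of $D$ the *$D$-prisms*.

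Call a piece of $V$ *thin* if it is a prism and neither of its horizontal faces is extreme. Call the other pieces of $V$ *thick*. The curve $\gamma$ misses the thin pieces. So in a thin piece, the discs of $D$ cross only the vertical edges, and form a single stack.

Let $\Delta$ be the union of the extreme discs of $D$ that lie in thick pieces. Let $\Gamma$ be the graph formed by the boundaries of these discs.

*Claim 2.* At most 4272 segments of $\Gamma$ arise from each tetrahedron.

A thick piece either is a whole tetrahedron of $\mathcal T$ or has an extreme disc of $T$ as a face. So each tetrahedron contains at most 10 thick pieces.

Consider one with $v$ vertices, and hence $3v/2$ edges. The discs of $D$ that cross a given edge cut off nested sets of vertices, so they form at most $v-1$ stacks. At most $2(v-1)$ of them are therefore extreme. Thus the extreme discs in this piece have at most $3v(v-1)$ sides in total. This is at most 396 for a central piece, and at most 168 for any other. Each side has at most two segments, and $2(2\times396+8\times168)=4272$. This proves the claim.

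Cutting $V$ along $D$ gives a ball $W$, whose boundary consists of two copies of $D$ and an annulus $A$. Call an arc in $W$ *spanning* if it is a fibre of some product structure $D\times I$ on $W$. Examples are an arc crossing $A$ from one end to the other, and any arc isotopic to one of these with its endpoints kept in the copies of $D$.

Suppose that $\alpha$ is a spanning arc, and that $\delta$ is an embedded arc in $D$ joining its endpoints. Tilting $\delta$ in a product neighbourhood of $D$ turns $\alpha\cup\delta$ into a closed one-string braid in $V$. So $\alpha\cup\delta$ is isotopic to $L$. By Claim 2, it therefore suffices to find

> a spanning arc $\alpha$, with at most 20 segments in each tetrahedron, whose endpoints lie in the same component of $\Gamma$.

*Case 1.* No $D$-prism meets $T$.

Then every disc of $D$ that meets $\gamma$ is extreme, and it lies in a thick piece. So $\gamma\subset\Gamma$. Take a straightened closed curve with non-zero winding number from Lemma 3.3, transverse to $\gamma$. It has two cyclically consecutive crossings with $\gamma$ of the same sign, which coincide if there is only one crossing. The sub-arc between them is the required arc $\alpha$.

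*Case 2.* Some $D$-prism meets $T$.

A thin regular neighbourhood in $W$ of the $D$-prisms is an $I$-bundle. Let $B'$ be the union of its components that meet $A$. Each of these has a fibre lying in a normal arc, and by Claim 1 this fibre crosses $A$ from one end to the other. So $B'$ is a product, and all its fibres are spanning arcs.

These fibres leave the positive side of $D$ at the points of a subsurface $S$, and arrive on the negative side. Following them defines an embedding $h\colon S\to D$. It has no fixed point, because each fibre is an embedded arc in $V$. The fibres in $B'\cap A$ extend to a product structure on $A$. Using this, extend $h$ to an embedding $S\cup\gamma\to D$ that takes $\gamma$ onto itself.

Every component of $S$ meets $\gamma$. So the closure $R$ of any component of $D-S$ is a disc, with $\partial R\subset S\cup\gamma$. Extend $h$ over each $R$ by a homeomorphism onto the disc bounded by $h(\partial R)$. We now have a continuous map $h\colon D\to D$. By Brouwer's theorem it has a fixed point, and this does not lie in $S$. Hence, for some $R$, which we now fix,
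$$R\cap h(R)\neq\emptyset.$$

*Claim 3.* Every normal disc $d$ of $D$ that meets $\partial R\cup h(\partial R)$ lies in $\Delta$.

By symmetry, suppose that $d$ meets $\partial R$. Then it meets $S$ or $\gamma$. So a $D$-prism on the positive side of $d$ would belong to $B'$. This would put $d$ in the interior of $S$ relative to $D$, away from $\partial R$. Hence there is no such prism, and $d$ is extreme.

Suppose that $d$ lies in a thin piece. Then it is the last disc of $D$ there, so every edge leaving it on the positive side runs to $T$ without meeting $D$ again. Thus no $D$-prism touches $d$ on that side, and $d$ misses $S$. It also misses $\gamma$, which is a contradiction. This proves the claim.

*Claim 4.* The curves $\partial R$ and $h(\partial R)$ lie in the same component of $\Delta$.

Suppose not. Then they are disjoint. As $R$ meets $h(R)$, one of these discs lies in the interior of the other. The inner curve misses $\gamma$, and hence so does the outer one, since $h$ is injective on $S\cup\gamma$ and preserves $\gamma$. The fibres over $\partial R$ therefore form an annulus $Q$ of weight zero, which meets $D$ precisely in the two curves.

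Let $Z\subset D$ be the annulus between the two curves. It is connected and meets two components of $\Delta$, so it meets a normal disc that does not belong to $\Delta$. By Claim 3, this disc misses $\partial Z$, and so lies in the interior of $Z$. Hence $Z$ has positive weight. Replacing $Z$ by $Q$ gives an embedded disc with boundary $\gamma$ and smaller weight than $D$. This contradiction proves the claim.

Finally, pick a point $y\in\partial R\cap S$. The fibre from $y$ to $h(y)$ runs alongside a vertical edge or face of a $D$-prism in $B'$. So this prism has a vertical edge $\alpha$ whose endpoints are corners of normal discs containing $y$ and $h(y)$. By Claims 3 and 4, these endpoints lie in the same component of $\Delta$, and hence of $\Gamma$. The edge $\alpha$ is a spanning arc and a single straight segment, as required. $\square$

## References

1. G. Burde, H. Zieschang, *Knots*, second edition, de Gruyter (2003).
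2. I. Fáry, *On straight line representation of planar graphs*, Acta Sci. Math. (Szeged) 11 (1948) 229–233.
3. M. Freedman, Z.-X. He, *Divergence-free fields: energy and asymptotic crossing number*, Ann. of Math. (2) 134 (1991) 189–229.
4. J. Hass, J. Lagarias, N. Pippenger, *The computational complexity of knot and link problems*, J. ACM 46 (1999) 185–211.
5. T. Ito, *A quantitative Birman–Menasco finiteness theorem and its application to crossing number*, arXiv:2010.12150.
6. A. Kawauchi, *The crossing numbers of knots and links via 4D topology*, arXiv:2608.13789.
7. S. Ketchell, *The crossing number and arc index of satellite knots*, arXiv:2609.20900.
8. R. Kirby, *Problems in low-dimensional topology*, Geometric topology (Athens, GA, 1993), Amer. Math. Soc. (1997) 35–473.
9. M. Lackenby, *The crossing number of composite knots*, J. Topology 2 (2009) 747–768.
10. M. Lackenby, *Core curves of triangulated solid tori*, arXiv:1106.2934.
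11. M. Lackenby, *The crossing number of satellite knots*, Algebr. Geom. Topol. 14 (2014) 2379–2409; arXiv:1106.3095.
12. S. Matveev, *Algorithmic topology and classification of 3-manifolds*, Springer (2003).
13. R. Qiu, C. Wang, *A lower bound of the crossing number of composite knots*, arXiv:2407.10467.
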